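\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\T}{\underline{\mathrm{T}}}
\newcommand{\F}{\underline{\mathrm{F}}}
\newcommand{\tm}[1]{\underline{\mathrm{#1}}}
\newcommand{\cl}[1]{\mathsf{#1}}
\newcommand{\den}[1]{[\![#1]\!]}
\newcommand{\Run}{\mathrm{Run}}
\newcommand{\Expand}{\mathrm{Expand}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ev}{\rightsquigarrow}

\begin{document}

\title{The Computational Power of the Lambda-Q Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies what Maymin's lambda-q calculus can compute in polynomially many steps. The calculus was known to solve satisfiability. We prove that, under its published rules, programs with Boolean answers decide exactly the class $\cl{PEXP}$, which contains $\cl{NEXP}$. It follows unconditionally that quantum Turing machines cannot simulate the calculus efficiently. We then forbid the cloning of superpositions. With labelled answers, the resulting calculus decides exactly $\cl{BQP}_1$, where $\cl{BQP}_p$ is quantum polynomial time with the measurement rule $|\alpha|^p$. Aaronson asked whether $\cl{BQP}_p=\cl{PP}$ for $p\ne2$. We prove $\cl{BQP}_p\subseteq\cl{BP}\cdot\cl{PP}$ for efficiently computable $p>0$, so that equality holds under a derandomization hypothesis. We also prove that equality fails relative to an oracle for every $p>0$ that is not an even integer.
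\end{abstract}

\section{Introduction}

This paper examines two calculi, the stronger one first. The first is the $\lambda^q$-calculus of Maymin \cite{M96}, whose terms may be collections of signed terms, with opposite terms cancelling at observation. Its evaluation rule can substitute an entire collection for a variable, and so can clone a superposition. We show that its efficient programs with Boolean answers decide exactly $\cl{PEXP}$, the exponential-time analogue of $\cl{PP}$. The second calculus substitutes one member of a collection at a time. Its efficient programs decide exactly $\cl{PP}$ if answers are Boolean, and exactly Aaronson's class $\cl{BQP}_1$ if answers may carry a label. We give a new upper bound and a new separation for that class and for its relatives $\cl{BQP}_p$.

Maymin showed that the calculus solves satisfiability \cite{M96} and simulates quantum cellular automata \cite{M97a}. He asked whether a quantum Turing machine can simulate it in turn. His evidence against this rests on the conjecture that quantum computers cannot solve satisfiability efficiently. Cancellation implements postselection, so Aaronson's theorem $\cl{PostBQP}=\cl{PP}$ \cite{A05} suggests that the calculus reaches $\cl{PP}$. Quantum circuits that can clone states reach $\cl{BPP}^{\cl{PP}}$ \cite{MP}. Both classes lie in $\cl{PSPACE}$, and neither is known to exceed $\cl{BQP}$. The class $\cl{PEXP}$ provably does, which settles Maymin's question. The closest technique is Koch's, who squared collections repeatedly to prove $\cl{NEXP}$-completeness for a database query language \cite{Koch}. The distinction between cloning a superposition and copying its members is central to the calculus of Arrighi and Dowek \cite{AD}.

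For $\cl{BQP}_p$ with $p\neq2$, Aaronson proved $\cl{PP}\subseteq\cl{BQP}_p\subseteq\cl{PSPACE}$, with $\cl{BQP}_p=\cl{PP}$ for $p=4,6,8,\ldots$, and asked whether equality always holds \cite{A05}. A preliminary version states the upper bound $\cl{P}^{\#\cl{P}}$ \cite{A04}. To our knowledge, neither upper bound is known to lie in $\cl{PP}/\mathrm{poly}$, as ours does. Bebel and Yuen state equality for integers $p>2$, but under a narrower definition that allows only one accepting configuration \cite{BY}. For Aaronson's definition we show that his even exponents are the only positive ones for which equality has a relativizing proof.

\section{The Lambda-Q Calculus}

This section recalls the calculus of \cite{M96}, attaches a cost to evaluation, and collects the terms and classes used later.

\subsection{Syntax}

Terms are generated by
\[
S::=+\mid\lnot\,,\qquad M::=Sx\mid M_1M_2\mid S\lambda x.M\mid M_1,M_2 .
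\]
The sign $+$ is not written. Terms are identified up to renaming of bound variables and up to associativity and commutativity of the comma. Every term is then a nonempty multiset $[M_i]_i$ of terms that are not collections, which we call its \emph{members}. A term is \emph{ordinary} if it contains no comma and no $\lnot$. It is \emph{single} if each of its commas lies inside an abstraction.

Substitution is the usual one, with $(Sx)[N/x]\equiv SN$. Signs multiply. The sign of a compound term is left undefined in \cite{M96}, and we set $\lnot(MN)\equiv(\lnot M)N$ and $\lnot(M,N)\equiv(\lnot M,\lnot N)$. The programs we construct never need this convention.

\subsection{Reduction}

The $\gamma$-relation distributes application over collections. Its normal form is given by
\begin{gather*}
\gamma(Sx)\equiv Sx,\qquad \gamma(S\lambda x.M)\equiv S\lambda x.\gamma(M),\qquad \gamma(M,N)\equiv\gamma(M),\gamma(N),\\
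\gamma(MN)\equiv[M_iN_j]_{i,j}\quad\text{where }\gamma(M)\equiv[M_i]_i\text{ and }\gamma(N)\equiv[N_j]_j .
\end{gather*}
Induction on $P$ gives
\begin{equation}\label{eq:gamma}
\gamma(\lnot P)\equiv\lnot\gamma(P),\qquad \gamma(\gamma(P)[N/x])\equiv\gamma(P[N/x]).
\end{equation}
For an application, the second identity holds because the product of multisets distributes over their sum.

\subsection{Evaluation Semantics}

A \emph{value} is a closed $\gamma$-normal term whose members are signed abstractions. The rules below are those of \cite{M96}. Only the subscript, which we call the \emph{cost}, is new.
\begin{gather*}
\frac{}{v\ev_0v}\ \text{(Refl)}\qquad\qquad
\frac{\gamma(M)\ev_{k_1}v\qquad\gamma(N)\ev_{k_2}w}{(M,N)\ev_{\max(k_1,k_2)}(v,w)}\ \text{(Coll)}\\[6pt]
\frac{\gamma(M)\ev_{k_1}S\lambda x.P\qquad\gamma(N)\ev_{k_2}w\qquad\gamma(SP[w/x])\ev_{k_3}v}{MN\ev_{k_1+k_2+k_3+1}v}\ \text{(Eval)}
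\end{gather*}
The cost counts $\beta$-steps, with the members of a collection advancing in parallel as in \cite{M97a}. Nothing else is parallel, so the cost of an ordinary term is its number of call-by-value steps. The \emph{value of} $M$ is the $v$ with $\gamma(M)\ev_kv$. It and its cost are unique when they exist.

\subsection{Observation}

We observe only values whose members are ordinary up to their leading sign. The \emph{amplitude} $\nu(u)$ of an ordinary term $u$ in such a value is the number of members $u$ minus the number of members $\lnot u$. Observation cancels opposite members in pairs and samples a survivor uniformly \cite{M96,M97b}. It therefore returns $u$ with probability
\[
|\nu(u)|\Big/\sum_{u'}|\nu(u')| ,
\]
and is defined when some amplitude is nonzero.

Let $\T\equiv\lambda x.\lambda y.x$ and $\F\equiv\lambda x.\lambda y.y$ stand for the bits $1$ and $0$, and let $\langle u,v\rangle\equiv\lambda z.z\,u\,v$. Inputs are strings $\omega$ of length $n$, and $L(\omega)\in\{0,1\}$ indicates membership in a language $L$.

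\begin{definition}
An \emph{efficient program} is a polynomial-time map from inputs $\omega$ to closed terms $M_\omega$ that reach an observable value at cost $n^{O(1)}$. It is \emph{Boolean} if every member of these values is a signed bit $b$. It is \emph{labelled} if every member is a signed pair $\langle b,u\rangle$ with $b$ a bit and $u$ ordinary. It \emph{decides} $L$ if the observed bit $b$ equals $L(\omega)$ with probability at least $2/3$.
\end{definition}

\subsection{Reference Terms}

The empty string is encoded by $\T$, and the string $br$ by $\langle b,r\rangle$. Applying a pair to a bit selects a component at constant cost. A function $a:\{0,1\}^m\to\{0,1\}$ is encoded by a complete binary tree of pairs, so that $a\,b_1\cdots b_m$ evaluates to $a(b_1\cdots b_m)$ at cost $O(m)$.

A Boolean circuit compiles into an ordinary abstraction on encoded strings, of polynomial size and cost. The abstraction unpacks its arguments, binds each gate $G$ in turn by $(\lambda g.\cdots)G$, and packs the outputs. The NAND of $b$ and $b'$ is $b\,(b'\,\F\,\T)\,\T$. Gates may also look up addresses in a tree $a$. To return one of a few signed abstractions or collections of them, say $V_1,\dots,V_j$, we let bits select among the terms $\lambda d.(V_i)$ and apply the result to $\T$.

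For an abstraction $f$ and a fresh variable $c$, define
\[
\tm{MAP}(f,N)\equiv(\lambda c.f\,c)\,N,\qquad \tm{SQUARE}(f,N)\equiv(\lambda c.f\,c\,c)\,N .
\]
Both are single when $N$ is. The first visits every member of the value of $N$, and the second visits every ordered pair of members.

\begin{lemma}\label{lem:map}
Let $f$ be a closed abstraction. Let $N$ be closed and single, with value $[w_i]_i$ at cost $k$. If every $f\,w_i$ has a value at cost at most $k'$, then $\tm{MAP}(f,N)$ evaluates to the collection of these values at cost at most $k+k'+1$. The same holds for $\tm{SQUARE}(f,N)$ and the terms $f\,w_i\,w_j$.
\end{lemma}

\begin{proof}
Since $N$ is single, $\gamma$ does not distribute the outer application, and (Eval) applies with $w\equiv[w_i]_i$. By (\ref{eq:gamma}), its third premise evaluates $[\gamma(f)\,w_i]_i$ in the first case and $[\gamma(f)\,w_i\,w_j]_{i,j}$ in the second. Now apply (Coll).
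\end{proof}

Define
\begin{align*}
\tm{BITS}_0&\equiv\T, & \tm{BITS}_{i+1}&\equiv\tm{MAP}\bigl(\lambda r.(\langle\T,r\rangle,\langle\F,r\rangle),\ \tm{BITS}_i\bigr),\\
\tm{TREES}_0&\equiv(\lambda d.(\T,\F))\,\T, & \tm{TREES}_{i+1}&\equiv\tm{SQUARE}\bigl(\lambda u.\lambda v.\langle u,v\rangle,\ \tm{TREES}_i\bigr).
\end{align*}
By Lemma \ref{lem:map}, the value of $\tm{BITS}_m$ contains each of the $2^m$ strings of length $m$ once. The value of $\tm{TREES}_m$ contains each of the $2^{2^m}$ trees of depth $m$ once. Both terms have size and cost $O(m)$. The second is Koch's construction \cite[Proposition 3.3]{Koch}, carried over to this calculus.

\subsection{Reference Classes}

The \emph{gap} of a nondeterministic machine is its number of accepting paths minus its number of rejecting paths. The gap functions of machines running in time $n^{O(1)}$ form $\cl{GapP}$, and those for time $2^{n^{O(1)}}$ form $\cl{GapEXP}$. The classes $\cl{PP}$ and $\cl{PEXP}$ consist of the sets on which such a function is positive. The class $\cl{GapP}$ contains the polynomial-time integer functions, and is closed under subtraction, uniform sums of exponentially many terms, and uniform products of polynomially many factors \cite{FFK}. By padding, $\cl{GapEXP}$ is closed under uniform products of exponentially many factors.

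A sign can be converted into a ratio. The products used for this come from the proof of Beigel, Reingold and Spielman that $\cl{PP}$ is closed under intersection \cite{BRS}.

\begin{lemma}\label{lem:ratio}
For $L\in\cl{PP}$ there are $A_0,A_1\in\cl{GapP}$ such that, with $b=L(\omega)$, we have $A_b(\omega)\ne0$ and $|A_b(\omega)|\ge3|A_{1-b}(\omega)|$. The same holds for $\cl{PEXP}$ and $\cl{GapEXP}$.
\end{lemma}

\begin{proof}
Let $g$ be a gap function that is positive exactly on $L$. Replacing $g$ by $2g-1$ makes it nowhere zero. Let $|g|<2^J$, with $J$ polynomial or exponential as appropriate, and put
\[
A_1=\prod_{0\le j<J}(g+2^j),\qquad A_0=\prod_{0\le j<J}(g-2^j).
\]
If $g>0$, then $g+2^j>|g-2^j|$ for every $j$. For the $j$ with $2^j\le g<2^{j+1}$ we also have $g+2^j\ge3(g-2^j)$. Negating $g$ exchanges $|A_0|$ and $|A_1|$.
\end{proof}

\section{The Calculus with Cloning}

In this section we use the rules exactly as published. We show that the amplitudes of Boolean programs are the $\cl{GapEXP}$ functions.

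\subsection{Programming}

Squaring a collection lets a program guess an exponentially long assignment. Squaring a second collection lets it check exponentially many clauses while keeping an exact count.

\begin{theorem}\label{thm:program}
Let $A_0,A_1\in\cl{GapEXP}$. From $\omega$ one can compute in polynomial time a closed term that evaluates at polynomial cost to a collection of signed bits with $\nu(\T)=A_1(\omega)$ and $\nu(\F)=A_0(\omega)$.
\end{theorem}

\begin{proof}
Consider the machine that guesses a bit $b$ and then runs the machine for $A_b$. Apply the Cook--Levin construction to it, in its succinct form \cite{PY}. This gives a 3-CNF formula $\varphi$ with one satisfying assignment for each computation path. Its variables are indexed by $\{0,1\}^m$ and its clauses by $\{0,1\}^\ell$, with $m$ and $\ell$ polynomial. (Unused variables are forced to $0$, and clauses are repeated to fill the index set.) A circuit computable from $\omega$ in polynomial time prints the clause with any given index. Two variables, $\mathit{ans}$ and $\mathit{rej}$, record $b$ and whether the path rejects. Thus
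\begin{equation}\label{eq:count}
A_b(\omega)=\sum_{a\models\varphi,\ a(\mathit{ans})=b}(-1)^{a(\mathit{rej})}.
\end{equation}

A \emph{record of level} $i$ is a string $(e;r)$ made of a flag $e\in\{0,1\}$ and a suffix $r\in\{0,1\}^{\ell-i}$. We compile three kinds of circuit.
\begin{enumerate}
\item $\tm{TEST}(a)$ sends $r\in\{0,1\}^\ell$ to $(e;r)$, where $e=1$ exactly when $a$ satisfies clause $r$. It makes three lookups in $a$.
\item $\tm{JOIN}_i$ takes records $(e;br)$ and $(e';b'r')$ of level $i<\ell$, where $b$ and $b'$ are bits. It returns $(e'';r)$, where $e''=1$ exactly when $e=e'=1$, $b=0$, $b'=1$ and $r=r'$.
\item $\tm{OUT}(a)$ takes a record of level $\ell$. If the flag is $1$, it returns the bit $a(\mathit{ans})$ with the sign $(-1)^{a(\mathit{rej})}$. If the flag is $0$, it returns $(\F,\lnot\F)$, as in Maymin's satisfiability program.
\end{enumerate}
Define the single terms
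\begin{align*}
\tm{ALL}_0(a)&\equiv\tm{MAP}(\tm{TEST}(a),\tm{BITS}_\ell),\\
\tm{ALL}_{i+1}(a)&\equiv\tm{SQUARE}(\tm{JOIN}_i,\tm{ALL}_i(a)),\\
M_\omega&\equiv\tm{MAP}\bigl(\lambda a.\,\tm{MAP}(\tm{OUT}(a),\tm{ALL}_\ell(a)),\ \tm{TREES}_m\bigr).
\end{align*}
Each definition mentions its predecessor once, so $M_\omega$ has polynomial size. By Lemma \ref{lem:map} it has polynomial cost.

Fix a tree $a$, and let $\mu_i(r)$ be the multiplicity of $(1;r)$ in the value of $\tm{ALL}_i(a)$. Then $\mu_0(r)$ is $1$ if $a$ satisfies clause $r$, and $0$ otherwise. By Lemma \ref{lem:map},
\[
\mu_{i+1}(r)=\mu_i(0r)\,\mu_i(1r).
\]
So the value of $\tm{ALL}_\ell(a)$ has exactly one record with flag $1$ if $a\models\varphi$, and has none otherwise. Records with flag $0$ contribute nothing to either amplitude. Each tree occurs once in the value of $\tm{TREES}_m$, so the amplitudes are the sums (\ref{eq:count}).
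\end{proof}

These programs are $\gamma$-normal, and they substitute collections only into $f\,c$ and $f\,c\,c$. Each $\beta$-step is followed by at most two $\gamma$-steps. The theorem is therefore unchanged if $\gamma$-steps are charged too.

\subsection{Simulation}

A value reached at polynomial cost may have doubly exponentially many members. We now produce each member on its own nondeterministic path in exponential time. The method is to store arguments unevaluated and run them afresh at each use. Koch's upper bound likewise rests on exponential certificates for members, in a language without recursion \cite{Koch}.

Fix a closed term $M$ of size $s$. A \emph{closure} is a triple $(S,\lambda x.P,\rho)$, where $\lambda x.P$ occurs in $M$ with some sign and the environment $\rho$ assigns threads to its free variables. A \emph{thread} is a closure or an application $t_1t_2$ of threads. Threads denote terms by
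\[
\den{t_1t_2}\equiv\den{t_1}\,\den{t_2},\qquad \den{(S,\lambda x.P,\rho)}\equiv\gamma\bigl((S\lambda x.P)\rho\bigr),
\]
where $Q\rho$ is $Q$ with each free variable $y$ replaced by the value of $\den{\rho(y)}$. To negate a thread, we negate its leftmost closure.

Define two nondeterministic procedures. On a closure, $\Run$ returns its argument. On an application, $\Run(t_1t_2)$ performs
\[
(S,\lambda x.P,\rho)\leftarrow\Run(t_1);\quad u\leftarrow\Expand(P,\rho[x\mapsto t_2]);\quad\text{return }\Run(Su).
\]
The other procedure is
\begin{align*}
\Expand(Sy,\rho)&=S\,\Run(\rho(y)),\\
\Expand(S\lambda y.Q,\rho)&=(S,\lambda y.Q,\rho),\\
\Expand(P_1P_2,\rho)&=\Expand(P_1,\rho)\,\Expand(P_2,\rho),\\
\Expand((P_1,P_2),\rho)&=\Expand(P_i,\rho)\quad\text{for a guessed }i\in\{1,2\}.
\end{align*}
A call \emph{lists} a term if the denotations of its results, one for each path, are the members of that term with their multiplicities.

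\begin{definition}
For $\tau\ge1$, the following two properties are defined by simultaneous induction. A thread is $\tau$\emph{-sound} if every thread in the environment of each of its leaves is $\tau$-ready. A thread $t$ is $\tau$\emph{-ready} if $\den{t}$ has a value, and $\Run(t)$ lists that value, makes at most $\tau$ calls on each path, and returns only $\tau$-sound closures.
\end{definition}

Both properties persist when $\tau$ grows, and soundness is unaffected by negation. Each unit of cost multiplies the simulation time by at most $K=2s+3$.

\begin{lemma}\label{lem:run}
(a) If all threads in $\rho$ are $\tau$-ready, then $\Expand(P,\rho)$ lists $\gamma(P\rho)$, makes at most $2s\tau$ calls on each path, and returns $\tau$-sound threads.

(b) If $t$ is $\tau$-sound and $\den{t}\ev_kv$, then $t$ is $K^k\tau$-ready.
\end{lemma}

\begin{proof}
Part (a) is an induction on $P$. The variable case is the definition of readiness, and the other three clauses of $\Expand$ match the clauses of $\gamma$. A path visits at most $s$ nodes of $P$ and spends at most $\tau+1$ calls at each.

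Part (b) is an induction on $k$. A closure denotes a value and is returned in one call. Otherwise $t=t_1t_2$, and the derivation ends in (Eval), with costs $k_1,k_2,k_3$ and with $w$ the value of $\den{t_2}$. Put $\sigma=K^{k_1+k_2}\tau$. By induction, $t_1$ and $t_2$ are $\sigma$-ready. Hence $\Run(t_1)$ has one path, and it returns a $\sigma$-sound closure $(S,\lambda x.P,\rho)$ that denotes the value of $\den{t_1}$.

All threads in $\rho[x\mapsto t_2]$ are $\sigma$-ready, and this environment substitutes $w$ for $x$. By (a) and (\ref{eq:gamma}), the threads $Su$ are $\sigma$-sound and list the term evaluated in the third premise of (Eval). Each member of that term has cost at most $k_3$, and the values of the members together form $v$. By induction each $Su$ is $K^{k_3}\sigma$-ready. So $\Run(t)$ lists $v$ and returns $K^k\tau$-sound closures. The number of calls on a path is at most
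\[
1+\sigma+2s\sigma+K^{k_3}\sigma\le K^{k_3+1}\sigma=K^k\tau.\qedhere
\]
\end{proof}

\subsection{Computational Power}

The two directions meet.

\begin{theorem}\label{thm:pexp}
The languages decided by efficient Boolean programs of the $\lambda^q$-calculus are exactly those in $\cl{PEXP}$. Each can be decided with error at most $3^{-2^n}$.
\end{theorem}

\begin{proof}
For $L\in\cl{PEXP}$, apply Theorem \ref{thm:program} to the functions of Lemma \ref{lem:ratio}. The observation is correct with probability at least $3/4$. Raising both functions to the power $2^n$ gives the stated error.

Conversely, let an efficient Boolean program decide $L$, with size $s$ and cost $k$ on input $\omega$. By Lemma \ref{lem:run} with $\tau=1$, the call $\Run(\Expand(M_\omega,\emptyset))$ lists the value of $M_\omega$ with at most $2s+K^k$ calls on each path. If threads are shared by pointers, each call creates $O(s)$ cells. A nondeterministic Turing machine therefore runs it in time $2^{n^{O(1)}}$.

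A returned closure $(S,\lambda x.P,\rho)$ denotes $S\T$ if $x$ is free in $P$, and $S\F$ otherwise, because neither $\gamma$ nor the substitution of closed terms for other variables changes whether $x$ occurs. Let a path that returns $\T$ accept, a path that returns $\lnot\T$ reject, and every other path split into one accepting and one rejecting path. The gap is $\nu(\T)$. Likewise $\nu(\F)\in\cl{GapEXP}$. Finally, $\omega\in L$ exactly when $\nu(\T)^2-\nu(\F)^2>0$.
\end{proof}

We can now answer the question that closes \cite{M96}. Quantum Turing machines are taken to have algebraic transition amplitudes.

\begin{corollary}\label{cor:qtm}
There is an $\varepsilon>0$ for which no quantum Turing machine does the following in time $O(2^{k^\varepsilon})$. Given $k$ and a term of size and cost at most $k$ whose value is an observable collection of signed bits, it samples the observation to within statistical distance $1/20$.
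\end{corollary}

\begin{proof}
Read $\omega$ as a padded description of a nondeterministic machine. Simulate that machine on $\omega$, stopping each path after $2^{n^2}$ steps of the simulator, and let $g(\omega)$ be the resulting gap. The set $D=\{\omega:1-g(\omega)>0\}$ is in $\cl{PEXP}$. No machine running in time $2^{O(n)}$ has positive gap exactly on $D$, since it fails on its own sufficiently padded description.

By Theorem \ref{thm:pexp}, $D$ has a program that is correct with probability at least $3/4$ and whose size and cost are at most $n^c$ for large $n$. A simulator with $\varepsilon=1/c$ would decide $D$ with probability at least $0.7$ in quantum time $O(2^n)$. Padding the inclusion $\cl{BQP}\subseteq\cl{PP}$ \cite{ADH} would then give a machine of time $2^{O(n)}$ with positive gap exactly on $D$.
\end{proof}

\subsection{Examples}

Consider satisfiability for formulas of exponential length that are described by circuits, which is $\cl{NEXP}$-complete \cite{PY}. In Theorem \ref{thm:program}, let $A_0=1$ and let $A_1$ be $2^{2^n}$ times the number of satisfying assignments. The program never answers $\T$ on an unsatisfiable formula. On a satisfiable one it answers $\F$ with probability below $2^{-2^n}$.

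For a language in $\cl{EXP}$, take $A_1=L(\omega)$ and $A_0=1-L(\omega)$. The program is then always correct.

\section{The Linear Calculus}

Theorem \ref{thm:pexp} depends on (Eval) substituting a whole collection. The relation $\beta^q$ of \cite{M96} does the same, but its relation $\beta^p$ substitutes each member separately. One may regard the latter as the intended behaviour, so we analyse it as well.

\subsection{Evaluation Semantics}

The \emph{linear calculus} replaces (Eval) by
\[
\frac{\gamma(M)\ev_{k_1}S\lambda x.P\qquad\gamma(N)\ev_{k_2}[w_j]_j\qquad\gamma\bigl([SP[w_j/x]]_j\bigr)\ev_{k_3}v}{MN\ev_{k_1+k_2+k_3+1}v}\ \text{(Lin)}.
\]
Lemma \ref{lem:map} still holds for $\tm{MAP}$, with the same proof. It fails for $\tm{SQUARE}$: the term $\tm{TREES}_1$ now evaluates to $(\langle\T,\T\rangle,\langle\F,\F\rangle)$.

\subsection{Computational Power}

For real $p>0$, the class $\cl{BQP}_p$ is defined like $\cl{BQP}$, except that the single final measurement returns a basis state $z$ with probability proportional to its \emph{mass} $|\alpha_z|^p$ \cite{A05}. We allow any finite set of unitary gates with polynomial-time computable entries. The following class describes it without circuits.

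\begin{definition}
A language $L$ is in $\cl{G}_p$ if there are a function $g\in\cl{GapP}$, a polynomial $m\geq1$ and a constant $\Lambda>1$ such that the weights
\[
W_b=\sum_{y\in\{0,1\}^{m}}|g(\omega,b,y)|^p\qquad(b=0,1)
\]
satisfy $W_{L(\omega)}>0$ and $W_{L(\omega)}\ge\Lambda W_{1-L(\omega)}$ for every $\omega$.
\end{definition}

Passing to $g(\omega,b,y_1)\cdots g(\omega,b,y_j)$ replaces $W_b$ by $W_b^j$. So $\Lambda$ may be taken to be any constant above $1$. Lemma \ref{lem:ratio} gives $\cl{PP}\subseteq\cl{G}_p$. We also use the normal form of \cite{FFK}: there are a polynomial $\ell$ and a polynomial-time function $\chi$ with values $\pm1$ such that
\begin{equation}\label{eq:normal}
2g(\omega,b,y)=\sum_{z\in\{0,1\}^\ell}\chi(\omega,b,y,z).
\end{equation}

\begin{lemma}\label{lem:bqp}
For $p>0$ with $p\ne2$, we have $\cl{G}_p=\cl{BQP}_p$ relative to every oracle.
\end{lemma}

\begin{proof}
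Let $L\in\cl{G}_p$ with $\Lambda=4$. Prepare the uniform superposition over $(b,y,z)$, apply the phase $\chi$, and apply Hadamard gates to $z$. The amplitude of $(b,y,0^\ell)$ is $2^{1-\ell-(m+1)/2}g(\omega,b,y)$. The states with $z=0^\ell$ have total mass at least $2^{-n^{O(1)}}$, and the others have total mass at most $2^{m+\ell+1}$.

We now use Aaronson's simulation of postselection \cite{A05}. Applying Hadamard gates to two fresh qubits multiplies mass by $2^{2-p}$. Do this polynomially many times, controlled on $z=0^\ell$ if $p<2$ and on $z\neq0^\ell$ if $p>2$. The states with $z=0^\ell$ then carry at least $9/10$ of the mass, so $b$ is correct with probability at least $\frac9{10}\cdot\frac45>\frac23$.

Conversely, take a $\cl{BQP}_p$ circuit on $q$ qubits. Round its gate entries to polynomially many bits and sum over paths. This approximates each $\alpha_z$ by $(u_z+iv_z)/2^e$, where $u_z,v_z$ are $\cl{GapP}$ functions, to any desired accuracy $2^{-n^{O(1)}}$. The total mass is at least $2^{-qp/2}$, so we may assume that the accepting and rejecting masses each change by at most one percent of it.

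The integral $\int_0^{2\pi}|u\cos\theta+v\sin\theta|^p\,d\theta$ is a positive constant times $|u+iv|^p$. Approximating it by a Riemann sum gives a constant $C>0$ and finitely many integer pairs $(c_j,d_j)$ with
\[
C|u+iv|^p\le\sum_j|c_ju+d_jv|^p\le1.1\,C|u+iv|^p\quad\text{for all real }u,v.
\]
Let $g(\omega,b,(z,j))$ be $c_ju_z+d_jv_z$ if $z$ has output bit $b$, and $0$ otherwise. This meets the definition with $\Lambda=3/2$.
\end{proof}

Observation in the calculus corresponds to $p=1$.

\begin{theorem}\label{thm:linear}
In the linear calculus, efficient labelled programs decide exactly $\cl{BQP}_1$, and efficient Boolean programs decide exactly $\cl{PP}$.
\end{theorem}

\begin{proof}
Let $L\in\cl{G}_1$ with $\Lambda=2$. Compile an abstraction $f$ that sends the string $byz$ to $\langle b,y\rangle$ with the sign $\chi(\omega,b,y,z)$. By (\ref{eq:normal}), the term $\tm{MAP}(f,\tm{BITS}_{1+m+\ell})$ gives $\langle b,y\rangle$ the amplitude $2g(\omega,b,y)$. The bit $b$ is observed with probability $W_b/(W_0+W_1)$, so the program decides $L$. For $L\in\cl{PP}$, omit the label and use the functions of Lemma \ref{lem:ratio}.

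For the converse, alter $\Run(t_1t_2)$ so that it also calls $\Run(t_2)$ and binds $x$ to the result. Environments now hold only closures, so $\Expand(P,\rho)$ lists $\gamma(P\rho)$ with at most $2s$ calls. We claim that if $\den{t}\ev_kv$, then $\Run(t)$ lists $v$ with at most $Kk+1$ calls on each path. This is clear for closures. For an application, the paths of $\Run(t_2)$ list the $w_j$ of (Lin) by induction. By (\ref{eq:gamma}), the threads $Su$ then list the term in its third premise, and by induction their runs list $v$. The number of calls is at most
\[
1+(Kk_1+1)+(Kk_2+1)+2s+(Kk_3+1)=Kk+1 .
\]
Thus a nondeterministic polynomial-time machine lists the value of an efficient program. For a Boolean program, the last paragraph of the proof of Theorem \ref{thm:pexp} now gives $L\in\cl{PP}$.

For a labelled program we must recognize when different paths return the same term, which may be exponentially long. That term has no comma. Since $\gamma$ never removes all commas from a term, it arises from the returned closure by substitution alone. Write bound variables as de Bruijn indices, which need no shifting because the substituted terms are closed. After signs are dropped, the closure is then an acyclic graph of polynomial size that unfolds to the term. Merge equal subterms from the leaves upward, and number the remaining nodes in depth-first order. This yields, in polynomial time, a name that depends only on the term and determines it.

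Pad the names to a common length. Let $g(\omega,b,y)$ be the signed number of paths that return a pair with first component $b$ and name $y$. Then $g\in\cl{GapP}$, and $b$ is observed with probability $W_b/(W_0+W_1)$. Hence $L\in\cl{G}_1$, and Lemma \ref{lem:bqp} applies.
\end{proof}

\subsection{An Upper Bound}

A language $L$ is in $\cl{BP}\cdot\cl{PP}$ if some $L'\in\cl{PP}$ satisfies $L'(\omega,h)=L(\omega)$ with probability at least $2/3$ over a random string $h$ of polynomial length.

The obstacle to computing $W_b$ by a gap function is the absolute value. Aaronson suggested expanding it in a Taylor series, but could not obtain fast enough convergence \cite{A05}. We instead rescale the summands at random so that the largest one estimates the sum. This idea is the precision sampling of Andoni, Krauthgamer and Onak \cite{AKO}. A maximum, in turn, is estimated by a sum of high even powers, and that sum is a gap function.

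\begin{lemma}\label{lem:max}
Let $w_y\ge0$ for $y\in\{0,1\}^m$, with sum $W$. Let the numbers $h(y)$ be pairwise independent and uniform on $\{1,\ldots,2^m\}$, and put $Z=\max_y2^mw_y/h(y)$. Then $W/21\le Z\le20W$ with probability at least $9/10$.
\end{lemma}

\begin{proof}
We may assume $W>0$. The event $2^mw_y/h(y)>20W$ has probability at most $w_y/(20W)$. Summing over $y$ gives $\Pr[Z>20W]\le1/20$.

If some $w_y\ge W/21$, the lower bound always holds. Otherwise, count the $y$ with $h(y)\le21\cdot2^mw_y/W$. Each is counted with probability at least $21w_y/W-2^{-m}$, so the count has mean $\mu\ge20$. By pairwise independence its variance is at most $\mu$. By Chebyshev's inequality it vanishes with probability at most $1/20$. When it does not vanish, $Z\ge W/21$.
\end{proof}

\begin{theorem}\label{thm:upper}
For every polynomial-time computable real $p>0$, we have $\cl{BQP}_p\subseteq\cl{BP}\cdot\cl{PP}$.
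\end{theorem}

\begin{proof}
The case $p=2$ follows from $\cl{BQP}\subseteq\cl{PP}$. Otherwise let $C=2^{2+1/p}$, and take $L\in\cl{G}_p$ with $\Lambda=420(2C^2)^p$. A random affine map on the field of order $2^m$ supplies the numbers $h(y)$ from $2m$ random bits.

Compute a rational $r\geq0$ within $1/m$ of $1/p$. Put $j_y=\lfloor\log_2(2^m/h(y))\rfloor$ and $c_y=2^{\lfloor rj_y\rfloor}$. Since $0\le j_y\le m$, the integer $c_y$ is within a factor $C$ of $(2^m/h(y))^{1/p}$. The functions
\[
H_b(\omega,h)=\sum_y\bigl(c_y\,g(\omega,b,y)\bigr)^{2m}
\]
are in $\cl{GapP}$, so $L'=\{(\omega,h):H_1>H_0\}$ is in $\cl{PP}$.

Let $Z_b$ be the maximum of Lemma \ref{lem:max} for the weights $|g(\omega,b,y)|^p$, and let $Y_b=\max_yc_y|g(\omega,b,y)|$. Then $Y_b$ is within a factor $C$ of $Z_b^{1/p}$, and $Y_b^{2m}\le H_b\le2^mY_b^{2m}$.

Now fix $b=L(\omega)$. With probability at least $4/5$, the conclusion of the lemma holds for both $Z_0$ and $Z_1$. In that case $Z_b\ge(\Lambda/420)Z_{1-b}$, and so $Y_b\ge2Y_{1-b}$. Since $Y_b>0$,
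\[
H_b\ge Y_b^{2m}>2^m(Y_b/2)^{2m}\ge H_{1-b}.
\]
Hence $L'(\omega,h)=L(\omega)$.
\end{proof}

Only the random string separates this bound from $\cl{PP}$, and it can be removed in two standard ways.

\begin{corollary}\label{cor:derand}
Let $p>0$ be polynomial-time computable, with $p\ne2$.
\begin{enumerate}
\item $\cl{BQP}_p\subseteq\cl{PP}/\mathrm{poly}$.
\item Suppose that, for some $\delta>0$, a language in $\cl{DTIME}(2^{O(n)})$ needs circuits of size $2^{\delta n}$ for all large $n$, even with oracle gates for a $\cl{PP}$-complete set. Then $\cl{BQP}_p=\cl{PP}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The class $\cl{PP}$ is closed under polynomial-time truth-table reductions \cite{FR}. So the majority of $L'(\omega,h_1),\ldots,L'(\omega,h_j)$ is a $\cl{PP}$ predicate of $\omega$ and the list $h_1,\ldots,h_j$. By a Chernoff bound and a union bound, some list of $O(n)$ strings is correct for all inputs of length $n$. This proves the first part.

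Under the hypothesis of the second part, Klivans and van Melkebeek \cite{KvM} construct, in polynomial time, a list on which every oracle circuit of a given polynomial size has its acceptance probability preserved to within $1/10$. The map $h\mapsto L'(\omega,h)$ is such a circuit, so the majority over this list is $L(\omega)$.
\end{proof}

\subsection{A Separation}

Relative to an oracle, the random string cannot be removed unless $p$ is even. The proof uses two distributions that have the same integer moments but different absolute moments of order $p$. They come from Stieltjes's example of an indeterminate moment problem \cite{St}. Moment matching distinguishes even from other exponents in the statistical estimation of norms \cite{LNS}. Taking many independent copies of a hard pair to defeat $\cl{PP}$ follows Bouland, Chen, Holden, Thaler and Vasudevan \cite{BCHTV}.

\begin{lemma}\label{lem:moments}
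For $\sigma=\pm1$, let $U$ have density $\frac16u^3e^{-u}(1+\sigma\sin u)$ on $u>0$. Let $X$ be $U^2$ with an independent uniform sign. For real $q\ge0$,
\[
\E|X|^q=\frac{\Gamma(2q+4)}{6}\Bigl(1-\sigma\,2^{-q-2}\sin\frac{\pi q}{2}\Bigr).
\]
In particular $\E X^j$ is independent of $\sigma$ for every integer $j\ge0$, while $\E|X|^p$ depends on $\sigma$ unless $p$ is an even integer.
\end{lemma}

\begin{proof}
For $r>0$, the imaginary part of $\int_0^\infty u^{r-1}e^{-(1-i)u}\,du=\Gamma(r)(1-i)^{-r}$ is
\[
\int_0^\infty u^{r-1}e^{-u}\sin u\,du=\Gamma(r)\,2^{-r/2}\sin(\pi r/4).
\]
Put $r=2q+4$. The case $q=0$ shows that the density has integral $1$. The odd moments of $X$ vanish by symmetry.
\end{proof}

\begin{theorem}\label{thm:oracle}
Let $p>0$ with $p\ne2$. Then $\cl{BQP}_p^O=\cl{PP}^O$ for every oracle $O$ if and only if $p$ is an even integer.
\end{theorem}

\begin{proof}
If $p$ is even, then $W_1-W_0$ is a gap function, and equality follows as in \cite{A05}. Suppose $p$ is not even. Number the two laws of Lemma \ref{lem:moments} so that their moments $\kappa_i=\E_i|X|^p$ satisfy $\kappa_0<\kappa_1$. Choose positive integers $c,d$ and a constant $\Lambda>1$ such that $\kappa=(c/d)^p$ satisfies $\Lambda\kappa_0<\kappa<\kappa_1/\Lambda$. Fix an integer $a\ge4p+7$.

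\emph{The language.} Write $N=2^n$ and $B=N^a$. For each $n\geq1$ the oracle holds a $B\times B$ table $O_n$ with entries $\pm1$. Put
\[
V=\frac1B\sum_y\Bigl|\frac{N^2}{B}\sum_zO_n(y,z)\Bigr|^p .
\]
Call the table \emph{high} if $V\ge\Lambda\kappa$ and \emph{low} if $V\le\kappa/\Lambda$. The gap function
\[
g(1^n,1,y)=dN^2\sum_zO_n(y,z),\qquad g(1^n,0,y)=cB
\]
has $W_1/W_0=V/\kappa$. So if every table is high or low, then $L_O=\{1^n:O_n\text{ is high}\}$ lies in $\cl{G}_p^O=\cl{BQP}_p^O$.

\emph{Two distributions on tables.} For $i=0,1$, draw a number $X_y$ from law $i$ independently for each row. Let $\tilde X_y=X_y$ if $|X_y|\le N^2$, and let $\tilde X_y=0$ otherwise. Note that $\Pr[\tilde X_y\ne X_y]=\Pr[U>N]=e^{-\Omega(N)}$. Then draw the entries independently, with mean $\tilde X_y/N^2$ in row $y$.

By Hoeffding's inequality, every row average is within $N^{-2p-3}$ of its mean, except with probability at most $2Be^{-N/2}$. In that case the summand of $V$ for row $y$ differs from $|\tilde X_y|^p$ by at most $pN^{-3}$ if $p\ge1$, and by at most $N^{-p}$ if $p<1$. The variables $|\tilde X_y|^p$ are independent, lie in $[0,N^{2p}]$, and have mean $\kappa_i-o(1)$. By Hoeffding's inequality again, their average is within $1/N$ of this mean, except with probability at most $2e^{-N}$. So for large $n$, except with probability $e^{-\Omega(N)}$, the table is high when $i=1$ and low when $i=0$.

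\emph{Gaps have nearly equal means.} Fix a nondeterministic oracle machine with binary branching and time bound $R=n^{O(1)}$. Fix all tables but $O_n$. The gap $G$ on input $1^n$ satisfies $|G|\le2^R$. Summing over paths and sequences of oracle answers writes $G$ as a signed sum of at most $4^R$ products. Each product has at most $R$ factors $(1\pm O_n(y,z))/2$, on distinct entries.

Given the $X_y$, such a product has expectation $Q(\tilde X)$, where $Q(X)$ is the corresponding product of the factors $(1\pm X_y/N^2)/2$. Since $Q$ is a polynomial in independent variables, Lemma \ref{lem:moments} gives $\E_0Q(X)=\E_1Q(X)$.

It remains to bound the effect of truncation. We have $|Q(\tilde X)|\le1$, and $Q(\tilde X)=Q(X)$ except with probability $Re^{-\Omega(N)}$. Moreover,
\[
Q(X)^2\le1+\sum_y(X_y/N^2)^{2R},
\]
where $y$ ranges over the at most $R$ rows involved. By Lemma \ref{lem:moments}, each summand has mean $(4R+3)!/(6N^{4R})\le((4R+3)/N)^{4R}$, which is at most $1$ for large $n$. So $\E_iQ(X)^2\le R+1$. The Cauchy--Schwarz inequality now gives $|\E_iQ(\tilde X)-\E_iQ(X)|=e^{-\Omega(N)}$. Since $R$ is polynomial in $\log N$,
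\[
|\E_1G-\E_0G|\le4^Re^{-\Omega(N)}=o(1).
\]

If $G\ge1$ on all high tables and $G\le0$ on all low tables, then $\E_1G\ge1-o(1)$ and $\E_0G\le o(1)$, because $2^Re^{-\Omega(N)}=o(1)$. This contradicts the last display. So for all large $n$, however the other tables are fixed, the machine errs on some high or low table.

\emph{The oracle.} Enumerate the clocked machines. For each one, choose a sufficiently large $n$ whose table is not yet fixed. Give balanced rows to every other unfixed table that the machine can query on $1^n$. Such tables have $V=0$ and are low. Then fix $O_n$ to be a high or low table on which the machine errs. Give balanced rows to any table never fixed. The result has $L_O\in\cl{BQP}_p^O\setminus\cl{PP}^O$.
\end{proof}

\subsection{Examples}

Labels let a linear program compare two distributions. Let $C_0$ and $C_1$ be circuits on $\ell$ random bits, and suppose the statistical distance $\delta$ between their outputs is at least $2/3$ or at most $1/3$. Deciding which is complete for the class $\cl{SZK}$ of problems with statistical zero-knowledge proofs \cite{SV}.

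Map each string $r$ in the value of $\tm{BITS}_\ell$ to the collection
\[
\langle\T,C_0(r)\rangle,\quad\lnot\langle\T,C_1(r)\rangle,\quad\langle\F,\F\rangle .
\]
After cancellation, $W_1=2^{\ell+1}\delta$ and $W_0=2^\ell$. The ratio $W_1/W_0$ is at least $4/3$ or at most $2/3$. Hence $\cl{SZK}\subseteq\cl{BQP}_1$, and any proof that $\cl{BQP}_1=\cl{PP}$ would also place $\cl{SZK}$ in $\cl{PP}$. That inclusion fails relative to an oracle \cite{BCHTV}, which gives a second proof of the case $p=1$ of Theorem \ref{thm:oracle}.

\section{Conclusion}

Satisfiability uses only a small part of the power of the $\lambda^q$-calculus. The results above locate that power as follows.

\begin{enumerate}
\item With the published rules, efficient Boolean programs decide exactly $\cl{PEXP}$, and no quantum Turing machine simulates them efficiently.
\item Without cloning, efficient Boolean programs decide exactly $\cl{PP}$, and efficient labelled programs decide exactly $\cl{BQP}_1$.
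\item For efficiently computable positive $p\ne2$, the class $\cl{BQP}_p$ lies between $\cl{PP}$ and $\cl{BP}\cdot\cl{PP}$. It equals $\cl{PP}$ relative to every oracle precisely when $p$ is even.
\end{enumerate}

Two questions remain. We have not bounded cloning programs whose answers are arbitrary terms. Such answers may contain collections inside abstractions, so that cancellation compares nested multisets, and this may go beyond $\cl{PEXP}$. We have also not decided unconditionally whether $\cl{BQP}_p=\cl{PP}$ when $p$ is not even. By Theorem \ref{thm:oracle}, a proof cannot relativize. By Corollary \ref{cor:derand}, a disproof for an efficiently computable $p>0$ would refute the circuit lower bound assumed there.

\begin{thebibliography}{99}

\bibitem{A04} Aaronson, Scott. \emph{Is quantum mechanics an island in theoryspace?} arXiv:quant-ph/0401062, 2004.

\bibitem{A05} Aaronson, Scott. \emph{Quantum computing, postselection, and probabilistic polynomial-time.} Proc. R. Soc. A 461, 2005, pp.~3473--3482.

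\bibitem{ADH} Adleman, Leonard, Jonathan DeMarrais and Ming-Deh Huang. \emph{Quantum computability.} SIAM J. Comput. 26(5), 1997.

\bibitem{AKO} Andoni, Alexandr, Robert Krauthgamer and Krzysztof Onak. \emph{Streaming algorithms via precision sampling.} Proc. 52nd IEEE FOCS, 2011.

\bibitem{AD} Arrighi, Pablo and Gilles Dowek. \emph{Linear-algebraic lambda-calculus.} arXiv:quant-ph/0501150, 2005.

\bibitem{BY} Bebel, Joseph and Henry Yuen. \emph{$\cl{BQP}_p=\cl{PP}$ for integer $p>2$.} arXiv:1106.0572, 2011.

\bibitem{BRS} Beigel, Richard, Nick Reingold and Daniel Spielman. \emph{PP is closed under intersection.} J. Comput. Syst. Sci. 50(2), 1995.

\bibitem{BCHTV} Bouland, Adam, Lijie Chen, Dhiraj Holden, Justin Thaler and Prashant Nalini Vasudevan. \emph{On the power of statistical zero knowledge.} SIAM J. Comput. 49(4), 2020.

\bibitem{FFK} Fenner, Stephen, Lance Fortnow and Stuart Kurtz. \emph{Gap-definable counting classes.} J. Comput. Syst. Sci. 48(1), 1994, pp.~116--148.

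\bibitem{FR} Fortnow, Lance and Nick Reingold. \emph{PP is closed under truth-table reductions.} Information and Computation 124(1), 1996.

\bibitem{KvM} Klivans, Adam and Dieter van Melkebeek. \emph{Graph nonisomorphism has subexponential size proofs unless the polynomial-time hierarchy collapses.} SIAM J. Comput. 31(5), 2002.

\bibitem{Koch} Koch, Christoph. \emph{On the complexity of nonrecursive XQuery and functional query languages on complex values.} arXiv:cs/0503062, 2005.

\bibitem{LNS} Lepski, Oleg, Arkadi Nemirovski and Vladimir Spokoiny. \emph{On estimation of the $L_r$ norm of a regression function.} Probab. Theory Relat. Fields 113, 1999.

\bibitem{M96} Maymin, Philip. \emph{Extending the lambda calculus to express randomized and quantumized algorithms.} arXiv:quant-ph/9612052, 1996.

\bibitem{M97a} Maymin, Philip. \emph{The lambda-q calculus can efficiently simulate quantum computers.} arXiv:quant-ph/9702057, 1997.

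\bibitem{M97b} Maymin, Philip. \emph{Programming complex systems.} arXiv:quant-ph/9710035, 1997.

\bibitem{MP} Miloschewsky, David and Supartha Podder. \emph{Modifications of quantum computation and adaptive queries to PP.} arXiv:2507.03692, 2025.

\bibitem{PY} Papadimitriou, Christos and Mihalis Yannakakis. \emph{A note on succinct representations of graphs.} Information and Control 71(3), 1986.

\bibitem{SV} Sahai, Amit and Salil Vadhan. \emph{A complete problem for statistical zero knowledge.} J. ACM 50(2), 2003.

\bibitem{St} Stieltjes, Thomas. \emph{Recherches sur les fractions continues.} Ann. Fac. Sci. Toulouse 8, 1894.

\end{thebibliography}
\end{document}
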